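\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\ins}[1]{\langle #1\rangle}
\newcommand{\stmt}[2]{\begin{equation}\tag{#1}
  \parbox{0.86\textwidth}{#2}\end{equation}}
\begin{document}

\title{A Turing degree that has neither a strong minimal cover
nor the cupping property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some Turing degree without a strong minimal cover lies below a degree
that has one, and therefore fails to have the cupping property.
\end{abstract}

\maketitle

A Turing degree $\mathbf b$ is a \emph{strong minimal cover} of
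$\mathbf a$ if the degrees strictly below $\mathbf b$ are exactly the
degrees $\le\mathbf a$. A degree $\mathbf a$ has the \emph{cupping
property} if for every $\mathbf b>\mathbf a$ there is a
$\mathbf c<\mathbf b$ with $\mathbf a\vee\mathbf c=\mathbf b$. A degree
with a strong minimal cover cannot have the cupping property. Whether
every degree has one or the other is stated as an open question by Lewis
in \cite{L}, and again in \cite[\S8]{BDL}.

For computably enumerable (c.e.)\ degrees the answer is positive.
Ishmukhametov \cite{I} proved that the c.e.\ traceable degrees have strong
minimal covers and that all other c.e.\ degrees are array noncomputable,
and array noncomputable degrees have the cupping property \cite{DJS}. So
do the $2$-generic degrees \cite{J} and the PA degrees \cite{K}. On the
other side, strong minimal covers exist for the hyperimmune-free degrees
that compute no fixed point free function \cite{L}, and for all degrees
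below a $2$-random degree \cite{BDL}.

Both properties are connected with perfect trees (see \cite{L}). If $T$ is
a perfect binary tree and $A\ge_T T$, then the branch $C$ that turns left
or right according to the bits of $A$ satisfies $T\oplus C\equiv_T A$. If
$A$ is a strong minimal cover of $T$, then $C$ must compute $T$. We shall
construct a tree in which we prescribe exactly which branches compute $T$.
None of them will be a minimal cover of $T$, yet there will be enough of
them to defeat the cupping property.

In \cite{JS} Jech and Shelah obtained a minimal real with a rigid Boolean
algebra by forcing inside a \emph{master tree}. Its nodes branch so widely
that one can afford the pigeonhole principle over everything that came
before, and the branching at a node reveals the index of that node. We
apply this idea to a generic binary subtree in place of a generic branch,
with an index for each possible level of the subtree. We combine it with
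the bushy trees and c.e.\ sets of bad nodes of Kumabe and Lewis \cite{KL},
and with the tree systems of Cai, Greenberg and McInerney \cite{CGM}.

\begin{theorem}
There are hyperimmune-free degrees $\mathbf a$ and
$\mathbf b_0>\mathbf b_1>\dots>\mathbf a$ such that
\begin{itemize}
\item[(1)(i)] $\mathbf a$ has no strong minimal cover,
\item[(ii)] every degree $\le\mathbf b_0$ is either $\le\mathbf a$ or one
of the $\mathbf b_j$.
\end{itemize}
\end{theorem}

\begin{corollary}
There is a degree with neither a strong minimal cover nor the cupping
property. Moreover, the class of degrees that have a strong minimal cover
is not closed downward.
\end{corollary}

Indeed, $\mathbf b_0$ is a strong minimal cover of $\mathbf b_1$, and
$\mathbf a\vee\mathbf c\le\mathbf b_1$ for every $\mathbf c<\mathbf b_0$.

We let $\Phi_e$ be the $e$th Turing functional and put
$J^A(j)=\Phi_j^A(j)$. All our spaces are effectively compact. Thus the
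assertion that a $\Sigma^0_1$ property holds throughout a $\Pi^0_1$ class
is itself $\Sigma^0_1$, and we use this without further comment.

\begin{definition}
The levels $\T_m$ of the \emph{master tree} $\T$ and the sets $H_m$ of
\emph{histories} of height $m$ are defined by recursion:
\begin{itemize}
\item[(2)(i)] $\T_m=\prod_{i<m}N_i$. The members of $H_m$ are subsets of
$\T_m$ of size $2^m$, and $H_0=\{\T_0\}$. We number them effectively by
indices $\operatorname{ind}(\rho)<|H_m|$.
\item[(ii)] $P_m=|H_m|\cdot|\T_m|^m$, \ $\kappa_m=3^{(2^m+1)P_m+3}$, \
$K_m=\kappa_m^{P_m^2}$, \ and $R(m,d)=3^{K_m^{m-d}}$ for $d\le m$.
\item[(iii)] The \emph{color} of a pair of integers $x<y$ is the exponent
of $2$ in $y-x$, taken modulo $|H_m|$. A set of integers is \emph{poor} if
some color does not occur on its pairs. $N_m$ is the least $N$ such that
$\{0,\dots,N-1\}$ is not a union of fewer than $R(m,0)$ poor sets.
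\item[(iv)] The members of $H_{m+1}$ are the sets obtained from some
$\rho\in H_m$ by replacing each $w\in\rho$ with two nodes
$w^\frown x,w^\frown y\in\T_{m+1}$, where the pair $x<y$ (which may depend
on $w$) has color $\operatorname{ind}(\rho)$.
\end{itemize}
\end{definition}

An arithmetic progression of length $2^{|H_m|}$ is not poor, so $N_m$
exists by van der Waerden's theorem. Singletons are poor, so
$N_m\ge R(m,0)$. The numbers $P_m$ and $R(m,d)$ are nondecreasing and
unbounded in $m$, and
\stmt{3}{if $m>d$ then $R(m,d)=R(m,d+1)^{K_m}>2P_m+4$; if $\varepsilon>0$
then $N_m^{\varepsilon}\ge3^{P_m^2}$ for all large $m$.}

A history $\tau$ \emph{extends} $\rho\in H_m$ if
$\rho=\{v\rs m:v\in\tau\}$. Let $\X$ be the space of all trees
$T\subseteq\T$ whose levels $T_m$ are histories. We write $[T]$ for the
set of branches of $T$. By (2)(iv), for $T\in\X$,
\stmt{4}{$T_m$ can be computed from any two nodes of $T$ whose longest
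common initial segment has length $m$ and is a proper part of both.}

Our conditions measure both sets of histories and sets of nodes. A
\emph{submeasure} on a finite set is a monotone, subadditive, rational
valued function on its subsets that vanishes on $\emptyset$. A
\emph{block} from $m$ to $n>m$ consists of submeasures $\mu_\rho$ on $H_n$
($\rho\in H_m$) and $\varphi_w$ on $\T_n$ ($w\in\T_m$), each vanishing
outside the extensions of its subscript. Its \emph{composition} with a
block $(\mu',\varphi')$ from $n$ to $n'$ is given by
\[
\mu''_\rho(E)=\max_{\emptyset\ne A\subseteq H_n}
\min\bigl(\{\mu_\rho(A)\}\cup\{\mu'_\tau(E):\tau\in A\}\bigr),
\]
and likewise for $\varphi''$. Thus for $x\ge0$,
\begin{equation}\tag{5}
\mu''_\rho(E)>x\quad\text{if and only if}\quad
\mu_\rho\{\tau:\mu'_\tau(E)>x\}>x,
\end{equation}
and the same holds with $\ge$ in place of $>$. It follows that composition
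is associative. It also preserves subadditivity, because
$\mu'_\tau(E\cup F)>x+y$ implies $\mu'_\tau(E)>x$ or $\mu'_\tau(F)>y$.

Let $L\subseteq\omega$ be infinite, and for $m\in L$ let $m^+$ be the next
element of $L$. A \emph{marking} on $L$ divides each history with height
in $L$ into \emph{marked} and \emph{free} nodes, in such a way that when
$\tau$ extends $\rho$, the nodes of $\tau$ above free nodes of $\rho$ are
free. A branch $C$ of $T\in\X$ is \emph{marked} if $C\rs m$ is marked in
$T_m$ for all (equivalently, infinitely many) $m\in L$. For $m<n$ in $L$,
$\rho\in H_m$ and $Y\subseteq\T_n$, put $Y^c=\T_n\setminus Y$, and let
$\ins Y_\rho$ be the set of all extensions $\tau\in H_n$ of $\rho$ whose
nodes above the free nodes of $\rho$ all lie in $Y$.

Given a block from $m$ to $n$, we call $Y$ \emph{positive for} $\rho$ if
$\varphi_w(Y)>1$ for every free $w\in\rho$. We let $\|Y\|_\rho$ be the
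maximum of $\varphi_w(Y)$ over these $w$, or $0$ if there are none. A set
$E\subseteq H_n$ is \emph{$r$-dense at} $\rho$ if
$\mu_\rho(E\cap\ins Y_\rho)\ge r$ whenever $Y$ is positive for $\rho$. For
$r\ge2$, the block is an \emph{$r$-block} if
\stmt{6}{$\varphi_w(\T_n)\ge r$ for all $w\in\T_m$, and $H_n$ is $r$-dense
at every $\rho\in H_m$.}

Suppose that $\tau\in H_n$ extends $\rho\in H_m$ and that
$(\mu',\varphi')$ is an $r$-block from $n$ to $n'$. For
$Y\subseteq\T_{n'}$,
\stmt{7}{if $\varphi'_v(Y)>1$ for every $v\in\tau$ above a free node of
$\rho$, then $\mu'_\tau(\ins Y_\rho)\ge r$.}
To see this, add to $Y$ all nodes that are not above a free node of
$\rho$. The resulting set $Y_1$ is positive for $\tau$, and
$\ins{Y_1}_\tau\subseteq\ins Y_\rho$. By (5) and (7), a composition of
$r$-blocks is an $r$-block.

\begin{definition}
A \emph{condition} $p$ consists of an integer $d\ge0$, an infinite
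computable set $L$ of integers $>d$, a computable marking on $L$, a
computable sequence of blocks $(\beta_m)_{m\in L}$, and a c.e.\ set $B$ of
histories, closed upward under extension, such that
\begin{itemize}
\item[(8)(i)] $\beta_m$ is an $R(m,d)$-block from $m$ to $m^+$,
\item[(ii)] if $m\in L$ and $\rho\in H_m\setminus B$ then
$\mu_\rho(B\cap H_{m^+})\le1$,
\item[(iii)] $H_{\min L}\not\subseteq B$.
\end{itemize}
Let $[p]$ be the $\Pi^0_1$ class of all $T\in\X$ with no level in $B$. We
write $q\le p$ if $[q]\subseteq[p]$, $L_q\subseteq L_p$, and the two
markings agree on $L_q$.
\end{definition}

For $m<n$ in $L$ the blocks of $p$ compose to an $R(m,d)$-block from $m$
to $n$. We denote all these compositions by $(\mu,\varphi)$, since the
arguments show which one is meant. By (5) and induction,
\begin{equation}\tag{9}
\mu_\rho(B\cap H_n)\le1<\mu_\rho(H_n)\qquad(\rho\in H_m\setminus B).
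\end{equation}
Every such $\rho$ is a level of some $T\in[p]$, because it has an
extension in $H_{m^+}\setminus B$. In particular $[p]\ne\emptyset$.

There is a condition in which no node is marked. Let $d=0$,
$L=\{1,2,\dots\}$ and $B=\emptyset$. Let $\varphi_w(Y)$ be the least
number of poor sets covering $\{x:w^\frown x\in Y\}$, and let
$\mu_\rho(E)$ be $R(m,0)$ if $E$ contains an extension of $\rho\in H_m$,
and $0$ otherwise. Then (6) holds by (2)(iii) and (iv).

A block $\beta=(\mu',\varphi')$ from $m$ to $n$, where $m,n\in L$, is
\emph{admissible} for $p$ if $\mu'\le\mu$. We put
$[\beta]=\{T\in[p]:\mu'_{T_m}(\{T_n\})>0\}$. If $r\le R(m,d)$, an
admissible $r$-block can be \emph{prolonged} by composing it with later
blocks of $p$. The result is an admissible $r$-block whose class is
contained in $[\beta]$.

\begin{lemma}[fusion]
Let $p$ be a condition, and consider a $\Sigma^0_1$ property of blocks.
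Suppose that for all large $m\in L$ some admissible $R(m,d+1)$-block
starting at $m$ has the property. Then there is a $q\le p$ such that every
block $\beta$ of $q$ has the property and satisfies $[q]\subseteq[\beta]$.
\end{lemma}

\begin{proof}
Beginning at a large $m$, search for such blocks $(\mu',\varphi')$ one
after another, each starting where the last one ended. Replace $d$ by
$d+1$. Add to $B$ every $\tau$ that extends some $\rho$ with
$\mu'_\rho(\{\tau\})=0$, and close upward. Then (8)(ii) holds because
$\mu'\le\mu$, by (9). Nothing has been added at the first level, so
(8)(iii) holds too.
\end{proof}

The next two lemmas show that conditions decide $\Pi^0_2$ statements.

\begin{lemma}[avoidance]
Let $p$ be a condition and $E\supseteq B$ a c.e.\ upward closed set of
histories. Let $m\in L$, $\rho\in H_m$, and let $c\ge1$ be an integer with
$2c+2<R(m,d)$. Suppose that for infinitely many $n\in L$ there is a
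$Y\subseteq\T_n$ with
\begin{equation}\tag{10}
\|Y\|_\rho\le c\quad\text{and}\quad\mu_\rho(E\cap\ins{Y^c}_\rho)\le c.
\end{equation}
Then there is a $q\le p$ with $\min L_q>m$ such that every $T\in[q]$ has
$T_m=\rho$ and has no level in $E$.
\end{lemma}

\begin{proof}
For $k\ge m$ in $L$, $\tau\in H_k$ and $F\subseteq H_{k^+}$, let
\[
\nu_\tau(F)=\min_{Y\subseteq\T_{k^+}}
\bigl(\mu_\tau(F\cap\ins{Y^c}_\tau)+\|Y\|_\tau\bigr).
\]
This is a submeasure (for subadditivity take the union of the two
minimizing sets), and $\nu_\tau\le\mu_\tau$. We compose these submeasures
as before. For all $n>k$ in $L$ and $Y\subseteq\T_n$,
\begin{equation}\tag{11}
\nu_\tau(H_n\setminus\ins{Y^c}_\tau)\le\|Y\|_\tau.
\end{equation}
This is clear if $n=k^+$, and we continue by induction on the number of
blocks. We may assume that $Y$ lies above the free nodes of $\tau$. Let
$a=\|Y\|_\tau$ and $Y_1=\{v\in\T_{k^+}:\varphi_v(Y)>a\}$, so that
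$\|Y_1\|_\tau\le a$. If $\sigma\in\ins{Y_1^c}_\tau$ then
$\|Y\|_\sigma\le a$ and $\ins{Y^c}_\sigma\subseteq\ins{Y^c}_\tau$, whence
$\nu_\sigma(H_n\setminus\ins{Y^c}_\tau)\le a$. The remaining $\sigma$ form
a set of $\nu_\tau$-submeasure at most $a$, and (5) gives (11).

Next, for $Y\subseteq\T_{k^+}$ and $0<x\le R(k,d)$,
\stmt{12}{if $\varphi_w(Y)>x+1$ for all free $w\in\tau$, then
$\nu_\tau(\ins Y_\tau)\ge x$.}
Indeed, if $\|Y_1\|_\tau<x$ then $Y\setminus Y_1$ is positive for $\tau$,
so $\mu_\tau(\ins Y_\tau\cap\ins{Y_1^c}_\tau)\ge x$. Taking $x=R(k,d)-2$
in each block we see that $\nu_\tau(H_n)>2c$ for all $n>k$ in $L$.

Call $\tau$ \emph{heavy} if $\nu_\tau(E\cap H_n)>2c$ for some $n$. As $E$
is upward closed, the inequality then holds for all larger $n\in L$. Being
heavy is $\Sigma^0_1$, and members of $E$ are heavy. By (10) and (11),
$\rho$ is not heavy. By (5), if $\tau\in H_k$ is not heavy, then the heavy
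members of $H_{k^+}$ have $\nu_\tau$-submeasure at most $2c$.

Let $B_q$ be the upward closure of $H_m\setminus\{\rho\}$ together with
the heavy histories. Then $\rho$ has extensions outside $B_q$ of every
height. For large $k\in L$ put $x=2cR(k,d+1)$. By (3) and (12), the
submeasures $\nu_\tau/2c$ and $\varphi_w/(x+1)$ form an $R(k,d+1)$-block
from $k$ to $k^+$. These blocks and $B_q$ give the required condition.
\end{proof}

\begin{lemma}[decision]
For every condition $p$ and every $\Pi^0_2$ class $\G\subseteq\X$ there is
a $q\le p$ such that $[q]\subseteq\G$ or $[q]\cap\G=\emptyset$.
\end{lemma}

The proof provides many chances to enter an open set and shows that only a
few of them can be spoiled. A count of this kind is used for thin sets in
\cite{T}, following Roberts.

\begin{proof}
Write $\G=\bigcap_mO_m$, with the $O_m$ decreasing and uniformly
effectively open. We may assume that no $q\le p$ has $[q]$ disjoint from
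some $O_m$. Fix $m\in L$ and let $r=R(m,d+1)$. By fusion it is enough to
find an admissible $r$-block $\beta$ starting at $m$ with
$[\beta]\subseteq O_m$.

Let $E$ be the set of $\tau$ such that all $T\in[p]$ having $\tau$ as a
level lie in $O_m$. It is c.e., upward closed, and contains $B$. Every
member of $[p]\cap O_m$ has a level in $E$. Put $c=r^2+r$ and $t=2^mr$,
and note that $2c+2<r^3\le R(m,d)$. By the avoidance lemma and our
assumption, we can choose $m<m_1<\dots<m_{t+1}<n$ in $L$ so that for
$1\le j\le t$,
\stmt{13}{if $\tau\in H_{m_j}$, $Y\subseteq\T_{m_{j+1}}$ and
$\|Y\|_\tau\le c$, then $\mu_\tau(E\cap\ins{Y^c}_\tau)>c$.}

Let $Y\subseteq\T_n$ and $w\in\T_m$. Call $v\in\T_{m_j}$ \emph{safe for}
$Y$ if
\[
\varphi_v\{u\in\T_{m_{j+1}}:\varphi_u(Y)\le1\}\le c.
\]
Call $j$ \emph{good for} $(w,Y)$ if the nodes of $\T_{m_j}$ that are safe
for $Y$ have $\varphi_w$-submeasure $>1$. Call $Y$ \emph{$w$-large} if
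fewer than $r$ of the numbers $1,\dots,t$ fail to be good. We claim that
\stmt{14}{if $Y_1,\dots,Y_r$ cover the extensions of $w$ in $\T_n$, then
some $Y_i$ is $w$-large.}

For $v$ above $w$ at one of the levels $m_j$, let
$I(v)=\{i:\varphi_v(Y_i)>1\}$. This set is nonempty since
$\varphi_v(\T_n)>r$. Let $v\in\T_{m_j}$ with $j\le t$, and let $u$ range
over $\T_{m_{j+1}}$ above $v$. By (5),
$\varphi_v\{u:I(u)\not\subseteq I(v)\}\le r$. Call $v$ \emph{stable} if
$\varphi_v\{u:I(v)\not\subseteq I(u)\}\le c$. A stable $v$ is safe for
every $Y_i$ with $i\in I(v)$. Let $A(v)$ be $\{u:I(u)\subseteq I(v)\}$ if
$v$ is stable, and $\{u:I(u)\subsetneq I(v)\}$ if it is not. In both cases
$\varphi_v(A(v))>c-r=r^2$.

Hence the set $A$ of all $u\in\T_{m_{t+1}}$ above $w$ with
$u\rs m_{j+1}\in A(u\rs m_j)$ for every $j\le t$ has $\varphi_w(A)>r^2$.
Choose $i$ so that $A'=\{u\in A:i\in I(u)\}$ has $\varphi_w(A')>r$. Along
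any $u\in A'$ the sets $I(u\rs m_j)$ decrease and contain $i$. So fewer
than $r$ of the nodes $u\rs m_j$ are unstable, and the others are safe for
$Y_i$. Among any $r$ values of $j$ there is therefore one for which
$\{u\in A':u\rs m_j\text{ is safe for }Y_i\}$ has $\varphi_w$-submeasure
$>1$. By (5) that $j$ is good for $(w,Y_i)$. This proves (14).

Let $\psi_w(Y)$ be the least number of sets, none of them $w$-large,
needed to cover the part of $Y$ above $w$; if fewer than $r$ do not
suffice, let $\psi_w(Y)=r$. Then $\psi_w$ is a submeasure,
$\psi_w(\T_n)=r$ by (14), and $\psi_w(Y)>1$ implies that $Y$ is $w$-large.
Let $\beta$ consist of the $\psi_w$ and the submeasures
$F\mapsto\mu_\rho(F\cap E)$. It is admissible and $[\beta]\subseteq O_m$.
It remains to prove that $\mu_\rho(E\cap\ins Y_\rho)\ge r$ whenever
$\rho\in H_m$ and $Y$ is $w$-large for all free $w\in\rho$.

Since $t=2^mr$, some $j$ is good for all these pairs $(w,Y)$. So the set
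$Y'\subseteq\T_{m_j}$ of nodes safe for $Y$ is positive for $\rho$, and
$\mu_\rho(\ins{Y'}_\rho)\ge r$. Let $Y''$ be the set of
$u\in\T_{m_{j+1}}$ above free nodes of $\rho$ with $\varphi_u(Y)\le1$.
Every $\tau\in\ins{Y'}_\rho$ has $\|Y''\|_\tau\le c$, so
$\mu_\tau(E\cap\ins{(Y'')^c}_\tau)>c$ by (13). For every $\sigma$ in the
latter set, (7) gives $\mu_\sigma(E\cap\ins Y_\rho)\ge r$. Two
applications of (5) finish the proof.
\end{proof}

We now show that marked branches can be made to compute $T$, and that
branches through free nodes can be kept from doing so. Both arguments use
the following property of a condition:
\stmt{15}{if $m\in L$ and $w$ is free in some $\rho\in H_m$, then there
are $P_m$ disjoint sets $Y\subseteq\T_{m^+}$ above $w$ with
$\varphi_w(Y)>1$.}
Every extension of $\rho$ has at least two nodes above $w$, so (6) implies
that singletons have $\varphi_w$-submeasure at most $1$. A minimal set of
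submeasure $>1$ thus has submeasure at most $2$, and by (3) we can remove
$P_m$ such sets in succession.

\begin{lemma}[coding]
Let $p$ be a condition, and let a computable marking on $L$ be given that
marks every node marked by $p$. There is a condition $q$ with this marking
such that $[q]\subseteq[p]$ and, for $T\in[q]$, every branch of $T$ that
is marked for $q$ but not for $p$ computes $T$.
\end{lemma}

\begin{proof}
For each $w$ as in (15), effectively choose disjoint sets $Y_{w,\rho}$
($\rho\in H_m$) above $w$ with $\varphi_w(Y_{w,\rho})>1$. Let $E_\rho$ be
the set of extensions $\tau\in H_{m^+}$ of $\rho$ such that for each newly
marked $w\in\rho$, the nodes of $\tau$ above $w$ lie in $Y_{w,\rho}$.
Replace $\mu_\rho(F)$ by $\mu_\rho(F\cap E_\rho)$, add to $B$ the
extensions of $\rho$ in $H_{m^+}\setminus E_\rho$, and close upward.

If $Y$ is positive for $\rho$ in the new marking, replace its part above
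each newly marked $w$ by $Y_{w,\rho}$. The result is positive in the old
marking, and this gives (6) for the new block. So we have a condition. If
$C$ is a branch as in the statement, then for all large $m\in L$ the level
$T_m$ is the unique $\rho$ with $C\rs m^+\in Y_{C\rs m,\rho}$.
\end{proof}

\begin{lemma}[concealment]
Let $p$ be a condition such that for every $T\in[p]$ the marked branches
form a nonempty nowhere dense subset of $[T]$. Let $m\in L$,
$\rho\in H_m\setminus B$, and let $\Phi$ be a functional. There is a
$q\le p$ with $\min L_q>m$ such that for every $T\in[q]$ we have
$T_m=\rho$, and $\Phi^C\ne T$ for every branch $C$ of $T$ through a free
node of $\rho$.
\end{lemma}

\begin{proof}
By the hypothesis there are $k\in L$ and an extension
$\sigma\in H_k\setminus B$ of $\rho$ with a free node $u$ above a marked
node of $\rho$. Let $D$ be the set of nodes of $\sigma$ above free nodes
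of $\rho$. Then $u\notin D$ and $|D|<P_k$. Take sets $Y_i$ ($i<P_k$) above
$u$ as in (15). Let $G_i$ be the set of $v\in\T$ such that $\Phi^v$
computes, within $|v|$ steps, the characteristic function on $\T_{k^+}$ of
a set whose part above $u$ is a nonempty subset of $Y_i$. The $G_i$ are
computable, upward closed and pairwise disjoint.

Say that a node $v$ with $|v|\in L$ \emph{escapes} $i$ if
$\varphi_v(G_i\cap\T_n)\le1$ for all $n>|v|$ in $L$. If this inequality
fails for one $n$, it fails for all larger $n$. Let $w\in D$. If $w$
escapes every $i$, then by (5) the nodes of $\T_n$ that do not escape a
given $i$ have $\varphi_w$-submeasure at most $1$. If $w$ does not escape
$j$, then $\varphi_w(G_j\cap\T_n)>1$ for large $n$, and the nodes of $G_j$
escape every $i\ne j$. Since $|D|<P_k$, there are thus $i$ and $n>k^+$ in
$L$ such that the nodes of $\T_n$ escaping $i$ have $\varphi_w$-submeasure
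$>1$ for every $w\in D$.

By (6) and (9), $\sigma$ has an extension $\tau\in H_n\setminus B$ whose
nodes above $D$ escape $i$ and whose nodes above $u$ pass through $Y_i$.
Let $G$ be the part of $G_i$ above $D$, and let $E$ consist of $B$ and all
histories that meet $G$. For every $n'>n$ in $L$ the set
$Y=G\cap\T_{n'}$ satisfies $\|Y\|_\tau\le1$ and
$E\cap\ins{Y^c}_\tau\subseteq B$. Let $q$ be given by the avoidance lemma
for $\tau$ and $c=1$. If $T\in[q]$, $C\in[T]$ passes through $D$ and
$\Phi^C=T$, then an initial segment of $C$ is in $G$. So $T$ has a level
in $E$, which is impossible.
\end{proof}

The degrees $\mathbf b_j$ will come from a second forcing, relative to
$T$. It uses the tree systems of \cite{CGM}, and the next three lemmas
adapt arguments from \cite{KL} and \cite{CGM}. As in Lachlan's
construction of initial segments \cite{La}, the conditions describe longer
and longer finite chains. Here each new degree is inserted at the bottom.

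Let $h$ be a positive function and $l<n$. An \emph{$h$-system} of length
$k$ from $l$ to $n$ is a set $S\subseteq(\T_n)^k$ of the following form.
For $k=0$ it is the one-point set. For $k>0$, let $D$ be the set of first
coordinates of members of $S$. We require that the tree of initial
segments of members of $D$ contain $\T_l$, that each of its nodes of
height $j\in[l,n)$ have at least $h(j)$ immediate successors in it, and
that the section of $S$ at each $v\in D$ be an $h$-system of length $k-1$
from $l$ to $n$. For rational $\theta$, a \emph{$\theta$-system} is an
$h$-system with $h(j)=N_j^\theta$. We put
$[S]=\{Z\in[\T]^k:Z\rs n\in S\}$.

If $S$ and $S'$ are $h$-systems from $l$ to $n$ and from $n$ to $n'$, then
$S*S'=\{z\in S':z\rs n\in S\}$ is an $h$-system from $l$ to $n'$. For
$i\le k$, a set is an $h$-system if and only if its projection to the
first $i$ coordinates and its nonempty sections over that projection are
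$h$-systems. Projections and sections commute with $*$. We also have a
pigeonhole principle:
\stmt{16}{Let $S$ be an $h$-system from $l$ to $n$, colored with three
colors, and let $l\le m<n$ and $z\in(\T_m)^k$. Let $h'=h$ below $m$ and
$h'=h/3$ from $m$ on. Then there is an $h'$-system $S'\subseteq S$ whose
members extending $z$ all have one color.}
For the proof, use induction on $k$ to thin the section at each $v\in D$
above the first coordinate of $z$, and give $v$ the resulting color. Then
work down to level $m$, keeping at each node the successors of the most
frequent color and giving the node that color.

\begin{definition}
Let $T\in\X$. A \emph{tower} of length $k\ge1$ over $T$ consists of an
infinite $T$-computable set $\Lambda$, a $T$-computable sequence of
systems $S_l$ of length $k$ from $l$ to the next element of $\Lambda$
($l\in\Lambda$), and a $\Pi^0_1(T)$ class $Q\subseteq\bigcap_l[S_l]$. Let
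$S_{l,n}$ be the $*$-product of these systems from $l$ to $n$. We require
that for some rationals $0<\gamma<\theta\le1$,
\begin{itemize}
\item[(17)(i)] each $S_l$ is a $\theta$-system,
\item[(ii)] $Q$ meets $[S]$ for every $\gamma$-system $S\subseteq S_{l,n}$
from $l$ to $n$, for all $l<n$ in $\Lambda$.
\end{itemize}
We refer to a tower by its class $Q$, which is nonempty by (17).
\end{definition}

A system $S'\subseteq S_{l,n'}$ \emph{refines} $S\subseteq S_{l,n}$ if
$n'\ge n$ and $[S']\subseteq[S]$. We obtain smaller towers in two ways.
Let $\gamma<\theta'<\theta$.
\stmt{18}{If $\theta'$-systems $S'_l\subseteq S_{l,n}$ are given
$T$-computably for the consecutive elements $l<n$ of an infinite
$T$-computable subset of $\Lambda$, then $Q\cap\bigcap_l[S'_l]$ is a
tower.}
\stmt{19}{Let $h(j)=xN_j^{\theta'}\le N_j^\theta$ for $j\ge l$, where $x$
is a constant, and let $S\subseteq S_{l,n}$ be an $h$-system. If a
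$\Pi^0_1(T)$ class $Q'\subseteq Q$ meets $[S']$ for every $h$-system $S'$
refining $S$, then $Q'$ is a tower.}
To verify (17)(ii) in (18), multiply the given $\gamma$-system by all the
earlier and by more and more of the later $S'_l$. Each product meets $Q$,
and compactness applies. In (19), keep a tail of the $S_l$ and replace
$\gamma$ by any $\gamma'\in(\theta',\theta)$. A $\gamma'$-system starting
at a large $l'$ is an $h$-system, and its product with $S*S_{n,l'}$
refines $S$.

\begin{lemma}[decision for towers]
If $Q$ is a tower and $\G$ is a $\Pi^0_2(T)$ class, then some tower
$Q'\subseteq Q$ is contained in $\G$ or disjoint from it.
\end{lemma}

\begin{proof}
Write $\G=\bigcap_lO_l$ with the $O_l$ decreasing and uniformly
$\Sigma^0_1(T)$. If for each $l\in\Lambda$ some $\theta'$-system
$S\subseteq S_{l,n}$ has $Q\cap[S]\subseteq O_l$, search for such systems
and use (18). If this fails for $l$, then (19) applies to
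$Q\setminus O_l$, with $S=S_l$ and $x=1$.
\end{proof}

We call $(X,X')\in[\T]^2$ an \emph{$l$-pair over} $T$ if
\begin{equation}\tag{20}
X(j)\ne J^T(j)\quad\text{and}\quad X'(j)\ne J^{T\oplus X}(j)
\qquad\text{for all }j\ge l,
\end{equation}
where a divergent value counts as different. Since every functional has
infinitely many indices, (20) implies $X\not\le_TT$ and
$X'\not\le_TT\oplus X$.

\begin{lemma}[lengthening]
If $Q$ is a tower, then for some $l$ the class of all $(X,Z)$ such that
$Z\in Q$, and $X$ and the first coordinate of $Z$ form an $l$-pair over
$T$, is a tower.
\end{lemma}

\begin{proof}
Let $\gamma<\gamma'<\theta$, and choose $l\in\Lambda$ so that
$N_j^{\gamma'}\ge N_j^\gamma+1$ for $j\ge l$. Use the systems
$\T_n\times S_{l'}$, for consecutive $l'<n$ in $\Lambda$ with $l'\ge l$.
We verify (17)(ii) for a $\gamma'$-system $S$ ending at $n$. Multiplying
by the earlier systems, we may assume that it starts at $l$. Choose $X$
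satisfying the first half of (20) so that the section $S'$ of $S$ at
$X\rs n$ is nonempty. For $n'>n$ in $\Lambda$, delete from $S'*S_{n,n'}$
the tuples whose first coordinate takes the value $J^{T\oplus X}(j)$ at
some $j\in[l,n')$. What remains is a $\gamma$-system, so it meets $Q$.
Compactness gives the required $Z$.
\end{proof}

\begin{lemma}[splitting]
Let $Q$ be a tower of length $k$, let $f:Q\to2^\omega$ be $T$-computable,
and let $0\le i<k$. Write the members of $Q$ as $(W,V)$, where $W$
consists of the first $i$ coordinates. There is a tower $Q'\subseteq Q$ on
which one of the following holds:
\begin{itemize}
\item[(21)(i)] $f(W,V)\le_TT\oplus W$ for all $(W,V)$,
\item[(ii)] if $f(W,V)=f(W,V')$, then $V$ and $V'$ have the same first
coordinate.
\end{itemize}
In case {\rm(ii)}, $T\oplus W\oplus f(W,V)$ computes that coordinate.
\end{lemma}

\begin{proof}
The last assertion follows from effective compactness. Assume that no
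tower $Q'\subseteq Q$ satisfies (i). Fix $\theta'\in(\gamma,\theta)$, and
let $l\ge k$ in $\Lambda$ be so large that
$3^{P_l^2}N_j^{\theta'}\le N_j^\theta$ for $j\ge l$. Call a system
starting at $l$ \emph{$x$-thick} if it is an $h$-system for
$h(j)=xN_j^{\theta'}$. Let $z,z'\in(\T_l)^{k-i}$ have different first
coordinates. We show that if $S\subseteq S_{l,n}$ is $3x$-thick, where
$3\le3x\le3^{P_l^2}$, then it has an $x$-thick refinement $S'$ such that
$f(W,V)\ne f(W,V')$ whenever both arguments lie in $Q\cap[S']$, $V$
extends $z$ and $V'$ extends $z'$.

Let $\W$ be the projection of $[S]\cap\bigcap_{l'\ge l}[S_{l'}]$ to the
first $i$ coordinates. For $W\in\W$, a \emph{$W$-system} is an $x$-thick
system contained in the section of some $S*S_{n,n'}$ at $W\rs n'$. Let
$\U^W$ be the family of clopen $U\subseteq2^\omega$ for which there is a
$W$-system $A$ with $f(W,V)\in U$ whenever $(W,V)\in Q$, $V\in[A]$ and $V$
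extends $z$. This family is upward closed and uniformly c.e.\ in
$T\oplus W$. By (16) and the continuity of $f$, it contains a piece of
every partition of $2^\omega$ into at most three clopen sets. Let $O$ be
the set of $W\in\W$ for which it contains two complementary sets. If
$W\notin O$ then $\U^W$ is an ultrafilter: for $U,U'\in\U^W$, consider the
partition into $U\cap U'$, $U\setminus U'$ and the complement of $U$.

We claim that the projection of some $S*S_{n,n'}$ contains an $x$-thick
system $D$ of length $i$ with $\W\cap[D]\subseteq O$. Suppose not, and let
\[
Q'=\Bigl\{(W,V)\in Q\cap[S]:V\text{ extends }z,\
f(W,V)\in\bigcap\U^W\Bigr\}.
\]
This is a $\Pi^0_1(T)$ class. It satisfies (i), because each bit of
$f(W,V)$ is found by enumerating $\U^W$. If $S'$ is an $x$-thick
refinement of $S$, then some $W\in\W\setminus O$ passes through its
projection, and $\U^W$ consists of the clopen neighborhoods of a point
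$y$. There is a $V$ extending $z$ with $(W,V)\in Q\cap[S']$ and
$f(W,V)=y$, since otherwise the section of $S'$ would put into $\U^W$ a
set omitting $y$. So $Q'$ is a tower by (19), contrary to our assumption.

Take $D$ as in the claim. For $W\in\W\cap[D]$, choose complementary sets
in $\U^W$. By (16), some $W$-system $A'$ sends the extensions of $z'$ into
one of them. Some $W$-system $A$ sends the extensions of $z$ into the
other, and we may assume that $A$ and $A'$ end at the same level. Use $A$
above the first coordinate of $z$, and $A'$ elsewhere. This $W$-system
separates $z$ from $z'$, and it does so for all members of $\W$ near $W$.
By compactness we can choose these systems to end at a common level $n''$
and to depend only on $W\rs n''$. They are the sections of the required
$S'$.

Starting with $S_l$ and treating the at most $P_l^2$ pairs $z,z'$ in turn,
we get a $\theta'$-system within which, on $Q$, the values $W$ and
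$f(W,V)$ determine the first coordinate of $V$ up to $l$. This property of
a system is $\Sigma^0_1(T)$, so (18) yields a tower satisfying (ii).
\end{proof}

One more lemma connects the two forcings. A \emph{name} consists of
integers $k\ge1$ and $l_0$, rationals $0<\theta'<\theta\le1$, and oracle
programs for objects $\Lambda^T$, $(S^T_l)$, $Q^T$ and $f^T$. We say that
$T\in\X$ \emph{interprets} the name if $\Lambda^T$ is an infinite set with
least element $l_0$, the $S^T_l$ are $\theta$-systems of length $k$
between its consecutive elements, $f^T$ maps the $\Pi^0_1(T)$ class
$Q^T\subseteq[\T]^k$ into $2^\omega$, and members of $Q^T$ with the same
image have the same first coordinate. This is a $\Pi^0_2$ property of $T$.

\begin{lemma}[linking]
Suppose that every $T\in[p]$ interprets a given name. Then there is a
$q\le p$ such that for every $T\in[q]$ there are $T$-computable
$\theta'$-systems $S'_l\subseteq S^T_{l,n}$ as in {\rm(18)} for which
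\stmt{22}{if $Z\in Q^T\cap\bigcap_l[S'_l]$, then $f^T(Z)$ computes,
without further oracle, a sequence of nodes of $T$ of increasing length.}
\end{lemma}

We postpone its proof and first deduce the Theorem.

\begin{proof}[Proof of the Theorem]
List as $(\G_e,\C_e)_{e<\omega}$ the pairs of the following two kinds. For
the first kind we are given a functional $\Phi$. Then $\G_e$ is the class
of $T$ such that $\Phi^T\in[T]$, and $\C_e^T=\{\Phi^T\}$. For the second
kind we are given $\Phi$ and $l$. Then $\G_e$ is the class of $T$ such
that $\Phi^{T\oplus C}\in[\T]^2$ for all $C\in[T]$, and $\C^T_e$ is the
set of $C\in[T]$ for which $\Phi^{T\oplus C}$ is an $l$-pair over $T$.

Each $\G_e$ is $\Pi^0_2$. For $T\in\G_e$, the set $\C^T_e$ is defined by
one $\Pi^0_1$ formula in $T$ and $C$. It is nowhere dense in $[T]$, as it
is a singleton or has no $T$-computable member. Let $M_e$ be the
computable marking that marks $v\in\rho$, for $\rho\in H_m$, unless this
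formula is refuted within $m$ steps from $\rho$ and $v$. For $T\in\G_e$
its marked branches are the members of $\C^T_e$. We shall construct $T$ so
that
\stmt{23}{a branch of $T$ computes $T$ if and only if it belongs to
$\C_e^T$ for some $e$ with $T\in\G_e$.}

Start with the condition without marks, and use the coding lemma to mark
the leftmost node of each history. At stage $e$ do the following, writing
$p$ for the current condition.

First decide $\G_e$, the totality of $\Phi_e^T$, and whether $T$
interprets the $e$th name. If it does, apply the linking lemma. Call $e$
\emph{active} if $[p]\subseteq\G_e$.

Next choose a history $\rho_e\notin B$ whose height is in $L$ and at least
$e$. Apply the concealment lemma $e+1$ times, to $\rho_e$ and then to
extensions of it. After this, every $T\in[p]$ has the level $\rho_e$, and
no branch of $T$ through a free node of $\rho_e$ computes $T$ by any of
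$\Phi_0,\dots,\Phi_e$.

Finally use the coding lemma to mark those nodes above free nodes of
$\rho_e$ that are marked by some $M_i$ with $i\le e$ active.

At every stage and for every $T\in[p]$, the marked branches compute $T$.
They include the leftmost branch, and the others lie in finitely many sets
$\C_i^T$ with $i$ active. So the hypothesis of the concealment lemma is
maintained. Let $T$ belong to all the classes $[p]$, and let $\mathbf a$
be its degree. If $\Phi_e^T$ is total, then $\Phi_e$ is total on a
$\Pi^0_1$ class containing $T$, and so $\Phi_e^T$ has a computable bound.
Thus $\mathbf a$ is hyperimmune-free.

To prove (23), let $C\in[T]$ and fix $i$. If $C$ passes through no free
node of any $\rho_e$ with $e\ge i$, then those stages put no new marks on
$C$, and so $C$ was marked before stage $i$. If $\Phi_i^C=T$, this must be
the case. Then $C$ is the leftmost branch or lies in $\C_j^T$ for an
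active $j$, which gives one direction of (23). Conversely, let $i$ be
active and $C\in\C_i^T$. Either $C$ was marked before stage $i$, or it
passes through a free node of some $\rho_e$ with $e\ge i$ and is marked at
stage $e$. In both cases it computes $T$.

Suppose that the degree of $A$ is a strong minimal cover of $\mathbf a$,
and let $C\le_TA$ be the branch of $T$ that follows the bits of $A$. Then
$C\not\le_TT$, so $C\equiv_TA$ and $C$ computes $T$. By (23), $C$ lies in
a set of the second kind. Hence $A$ computes an $l$-pair $(X,X')$ over
$T$, and $T<_TT\oplus X<_TA$. This contradiction proves (1)(i).

Now we construct towers over $T$, starting with $Q=[\T]$ and
$S_l=\T_{l+1}$. We denote the coordinates of a tower of length $k$ by
$(X_{k-1},\dots,X_0)$. At stage $e$ we lengthen the tower by a coordinate
$X_{e+1}$. We then apply the splitting lemma, with $i=0$, to the function
$X_e$ (coded in binary). Since $X_e\not\le_TT$, we obtain
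$X_{e+1}\le_TT\oplus X_e$. Next we decide whether
$f=\Phi_e^{T\oplus X_0}$ is total, and whether it lies in $2^\omega$. If
it lies in $2^\omega$, we apply the splitting lemma to $f$ for each
$i<k=e+2$. If (21)(ii) was obtained for $i=0$, then the tower and $f$ are
described by a name that $T$ interprets, with $\theta'>\gamma$. In this
case we pass, by the construction of $T$ and (18), to a tower on which
(22) holds.

By compactness there is a sequence $(X_j)_{j<\omega}$ satisfying all these
towers. Let $\mathbf b_j$ be the degree of $T\oplus X_j$. Each
$(X_{j+1},X_j)$ is an $l$-pair over $T$ for some $l$, so
$\mathbf b_j>\mathbf b_{j+1}>\mathbf a$. Every function computable in
$\mathbf b_0$ has a $T$-computable bound, and hence a computable one. So
all these degrees are hyperimmune-free.

Let $A=\Phi_e^{T\oplus X_0}\in2^\omega$ and $A\not\le_TT$. Let $i$ be
least such that (21)(i) was obtained at stage $e$, or $i=k$ if there is
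none. Then $i>0$. By induction $T\oplus A$ computes the first $i$
coordinates, and together with $T$ they compute $A$. Therefore $T\oplus A$
has degree $\mathbf b_{k-i}$. For (1)(ii) it remains to show that $A$
computes $T$.

First, every branch $C$ of $T$ of degree $\le\mathbf b_0$ computes $T$. If
$C\le_TT$ this is immediate from (23). Otherwise, by what we have just
proved, $T\oplus C$ computes some $(X_{j+1},X_j)$. The running time has a
computable bound. Let the functional output $0$ whenever it exceeds that
bound or gives a value out of range. It then defines a pair $(\G_e,\C_e)$
of the second kind with $T\in\G_e$ and $C\in\C_e^T$, and (23) applies
again.

Finally, by (22), $A$ computes a sequence of nodes of $T$ of increasing
length. If pairs of these nodes split at arbitrarily high levels, then $A$
computes $T$ by (4). If not, then the terms above a suitable node form an
infinite chain. So $A$ computes a branch of $T$, and that branch computes
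$T$.
\end{proof}

The linking lemma rests on a statement about a single block. It says that
a history can be told apart from one of several others unless they all
share one of its nodes.

\begin{lemma}[separation]
Let $r\ge3$, let $(\mu,\varphi)$ be an $r^{\kappa_m}$-block from $m$ to
$n$, and let $\Omega$ be a finite set. Let
$\rho_0,\dots,\rho_t\in H_m$, where $t<P_m$, $\rho_s\ne\rho_0$ for $s>0$,
and $\rho_0\cap\dots\cap\rho_t=\emptyset$. For $s\le t$ and
$U\subseteq\Omega$ let $E_s(U)\subseteq H_n$, and assume that
\begin{itemize}
\item[(24)(i)] $E_s(U)$ increases with $U$,
\item[(ii)] $E_s(U_1)\cup E_s(U_2)\cup E_s(U_3)=H_n$ whenever
$U_1\cup U_2\cup U_3=\Omega$,
\item[(iii)] $E_0(\Omega\setminus\{\eta\})=H_n$ for every
$\eta\in\Omega$.
\end{itemize}
Then there are $s>0$, $U\subseteq\Omega$ and an $r$-block $(\mu',\psi)$
with $\mu'\le\mu$, such that $\mu'_{\rho_0}$ vanishes outside $E_0(U)$ and
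$\mu'_{\rho_s}$ vanishes outside $E_s(\Omega\setminus U)$.
\end{lemma}

\begin{proof}
Suppose not, and write $U^c=\Omega\setminus U$. Call $Y\subseteq\T_n$
\emph{$x$-big} if $\varphi_w(Y)\ge x$ for all $w\in\T_m$. If $x\ge1$ and
$Y$ is $rx$-big, let $\psi^{Y,x}_w(Y')=\varphi_w(Y'\cap Y)/x$. Then
$(\mu,\psi^{Y,x})$ is an $r$-block, and by our supposition
\stmt{25}{in no such block is $E_0(U)$ $r$-dense at $\rho_0$ while
$E_s(U^c)$ is $r$-dense at $\rho_s$ for some $s>0$,}
for otherwise we could restrict $\mu_{\rho_0}$ and $\mu_{\rho_s}$ to these
sets.

Say that $Y$ \emph{forces $U$ at $s$} if
$\mu_{\rho_s}(\ins Y_{\rho_s}\cap E_s(U^c))<r$, and that it \emph{decides}
$U$ at $s$ if it forces $U$ or $U^c$. Forcing passes to subsets of $Y$,
and depends only on the part of $Y$ above $\rho_s$. If $Y$ forces $U$ at
$s$, then $E_s(U)$ is $r$-dense at $\rho_s$ for $\psi^{Y,x}$, because
$E_s(U)\cup E_s(U^c)=H_n$ and $r^{\kappa_m}\ge2r$. So by (25),
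\stmt{26}{no $r$-big set forces $U$ at $0$ and $U^c$ at some $s>0$.}

Next, for all $s\le t$, $U\subseteq\Omega$ and $x\ge r$,
\stmt{27}{every $x^3$-big set $Y$ has an $x$-big subset that decides $U$
at $s$.}
Suppose this fails. Choose $s'\ne s$ so that one of $s,s'$ is $0$. If some
$x^2$-big $Y'\subseteq Y$ decides $U$ at $s'$, let $\psi=\psi^{Y',x}$.
Otherwise let $\psi=\psi^{Y,x^2}$. Above the free nodes of a history, a
set that is $\psi$-positive for it contains the corresponding part of an
$x$-big subset of $Y$, and in the second case even of an $x^2$-big one.
Hence for $\psi$ both $E_s(U)$ and $E_s(U^c)$ are $r$-dense at $\rho_s$,
and at least one of $E_{s'}(U)$, $E_{s'}(U^c)$ is $r$-dense at
$\rho_{s'}$. This contradicts (25).

Let $x_0=r^{3^{(2^m+1)P_m}}$, so that $x_0^{27}=r^{\kappa_m}$. Let $\U$ be
the family of all $U$ forced at $0$ by some $x_0$-big set. We claim that
$\U$ contains no complementary pair. Suppose that $x_0$-big sets $Y$ and
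$Y'$ force $U$ and $U^c$ at $0$. List $\rho_0$ as $w_1,\dots,w_{2^m}$. For
$0\le j\le2^m$, let $Y_j$ agree with $Y'$ above $w_1,\dots,w_j$ and with
$Y$ elsewhere. Apply (27) to each $Y_j$ and each $s$ in turn, every time
shrinking the parts of $Y$ and $Y'$ that make up $Y_j$. After at most
$(2^m+1)P_m$ steps, every $Y_j$ is $r$-big and decides $U$ at every $s$.

At $0$, the first of these sets forces $U$ and the last forces $U^c$. So
for some $j$, $Y_{j-1}$ forces $U$ and $Y_j$ forces $U^c$ at $0$. Choose
$s>0$ with $w_j\notin\rho_s$. Then $Y_{j-1}$ and $Y_j$ force the same sets
at $s$, and one of them violates (26). This proves the claim.

The family $\U$ is upward closed by (24)(i). Given a partition
$U_1,U_2,U_3$ of $\Omega$, apply (27) three times, starting with $\T_n$,
to get an $x_0$-big set that decides each $U_i$ at $0$. It cannot force
all the $U_i^c$, by (24)(ii) and because $r^{\kappa_m}\ge3r$. So some
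$U_i$ is in $\U$. As in the splitting lemma it follows that $\U$ is an
ultrafilter, and so $\{\eta\}\in\U$ for some $\eta$. But by (24)(iii) and
(6), no $x_0$-big set forces $\{\eta\}$ at $0$.
\end{proof}

\begin{proof}[Proof of the linking lemma]
Let $m\in L$ be so large that $m>k,l_0,d+1$ and
$3^{P_m^2}N_j^{\theta'}\le N_j^\theta$ for $j\ge m$. For $T\in[p]$ let
$l(T)$ be the largest element of $\Lambda^T$ that is $\le m$. In this
proof a system is \emph{$x$-thick for} $T$ if it starts at $l(T)$, is
contained in some $S^T_{l(T),n}$, and is an $h$-system for
$h(j)=N_j^{\theta'}$ ($j<m$), $h(j)=xN_j^{\theta'}$ ($j\ge m$). An
\emph{$(r,x)$-plan} consists of an admissible $r$-block $\beta$ starting
at $m$ and a locally constant assignment of an $x$-thick system $S(T)$ to
each $T\in[\beta]$. The block $\beta_m$ and the systems $S^T_{l(T)}$ form
an $(R(m,d),3^{P_m^2})$-plan.

Given a plan, associate with each $\xi=(\rho,z)\in H_m\times(\T_m)^k$ the
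compact set
\[
F(\xi)=\{f^T(Z):T\in[\beta],\ T_m=\rho,\ Z\in Q^T\cap[S(T)],\ Z\rs m=z\}.
\]
There are at most $P_m$ such $\xi$. We want a plan in which
\stmt{28}{for each $\xi=(\rho,z)$ there is a node $w(\xi)\in\rho$ that
belongs to $\rho'$ whenever $F(\rho',z')$ meets $F(\xi)$.}
Suppose that (28) fails at $\xi_0=(\rho_0,z_0)$ for an
$(r^{\kappa_m},3x)$-plan, where $r\ge3$, $r^{\kappa_m}\le R(m,d)$ and
$3\le3x\le3^{P_m^2}$. We shall find an $(r,x)$-plan in which no $F(\xi)$
is larger and one more pair of these sets is disjoint.

Let $\xi_s=(\rho_s,z_s)$, $1\le s\le t$, list the pairs such that
$\rho_s\ne\rho_0$ and $F(\xi_s)$ meets $F(\xi_0)$. Then
$\rho_0\cap\dots\cap\rho_t=\emptyset$. Say that $T\in[\beta]$
\emph{admits} a clopen set $U\subseteq2^\omega$ at $s$ if $S(T)$ has an
$x$-thick refinement $S'$ such that $f^T(Z)\in U$ for all
$Z\in Q^T\cap[S']$ extending $z_s$. The same $S'$ is then a witness for
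all members of $[\beta]$ near $T$. By (16), if three clopen sets cover
$2^\omega$, then $T$ admits one of them at $s$.

Moreover, for every $y\in2^\omega$, $T$ admits at $0$ a clopen set
omitting $y$. Indeed, all $Z\in Q^T$ with $f^T(Z)=y$ have the same first
coordinate, so they are removed from $S(T)$ by deleting one successor of
one node of height $m$. As $[\beta]\times2^\omega$ is compact, there is a
$j$ such that every $T\in[\beta]$ admits at $0$ the complement of every
cylinder of length $j$.

Let $\Omega=2^j$, and identify its subsets with clopen sets. For $n\in L$
let $E_s(U)$ be the set of $\tau\in H_n$ such that a single system
witnesses that $T$ admits $U$ at $s$, for all $T\in[\beta]$ with
$T_n=\tau$. (This holds vacuously if there is no such $T$.) By
compactness, (24) holds if $n$ is large enough. Prolong $\beta$ to such an
$n$, and let $s$, $U$ and the $r$-block $\beta'$ be given by the
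separation lemma. Then $\beta'$ is admissible and
$[\beta']\subseteq[\beta]$. For $T\in[\beta']$, replace $S(T)$ by the
witness to $T_n\in E_0(U)$ if $T_m=\rho_0$, and by the witness to
$T_n\in E_s(\Omega\setminus U)$ if $T_m=\rho_s$. Leave it unchanged
otherwise. In this $(r,x)$-plan $F(\xi_0)\subseteq U$ and
$F(\xi_s)\cap U=\emptyset$, as required.

This step can be taken fewer than $P_m^2$ times. Since
$K_m=\kappa_m^{P_m^2}$, by (3) we arrive at an $(R(m,d+1),1)$-plan
satisfying (28). Choose $j$ so that no cylinder of length $j$ meets two
disjoint sets $F(\xi)$, $F(\xi')$. For $\eta\in2^j$ let $g(\eta)=w(\xi)$
for some $\xi$ such that $F(\xi)$ meets the cylinder of $\eta$, and let
$g(\eta)\in\T_m$ be arbitrary if there is none. The systems $S(T)$ are
finite in number, and we prolong $\beta$ to a level $m'$ beyond all of
them. By (28), the block $\beta$ has the following $\Sigma^0_1$ property:
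\stmt{29}{there are $j$ and $g:2^j\to\T_m$ such that every $T\in[\beta]$
has a $\theta'$-system $S\subseteq S^T_{l(T),n}$, with $m<n\le m'$, for
which $g(f^T(Z)\rs j)\in T_m$ for all $Z\in Q^T\cap[S]$.}

By fusion there is a $q\le p$ all of whose blocks $\beta$ satisfy (29) and
$[q]\subseteq[\beta]$. Witnesses $j_m,g_m$ ($m\in L_q$) can be found
computably. Given $T\in[q]$, find $T$-computably a system $S$ as in (29)
for each $m\in L_q$. These systems occupy nonoverlapping intervals with
endpoints in $\Lambda^T$, and we fill the gaps between them with the
systems $S^T_l$. If $Z\in Q^T$ passes through all of them, then
$g_m(f^T(Z)\rs j_m)\in T_m$ for every $m\in L_q$. This proves (22).
\end{proof}

\end{document}
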